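\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Id}{Id}
\newcommand{\Ceers}{\mathbf{Ceers}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\rel}[1]{\mathrel{#1}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cory}[thm]{Corollary}

\title{Covers, Meets and Exact Pairs in the Structure of Ceers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Andrews and Sorbi on computably
enumerable equivalence relations (\emph{ceers}): above every non-universal
ceer $A$ there are infinitely many incomparable self-full ceers whose strict
predecessors are exactly the ceers reducible to some $A\oplus\Id_n$. In
particular, a non-universal ceer is meet-irreducible if and only if it is
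self-full. The same proof gives their Exact Pair Theorem and their theorem on
minimal dark ceers. Three finite injury constructions are thereby replaced by
one elementary construction, which mentions no ceer and never undoes an
action, and a lemma about finite ceers. We also include short proofs that
incomparable dark ceers have neither a join nor a meet, that a join can be
strictly below the uniform join, and that the finite, light and dark degrees
are definable.
\end{abstract}

\maketitle

\section{Introduction}\label{sct:introduction}
Let $E$ and $R$ be equivalence relations on $\omega$. A \emph{reduction} from
$E$ to $R$ is a computable function $f$ satisfying
$x\rel{E}y\Leftrightarrow f(x)\rel{R}f(y)$ for all $x,y$. We write $E\leq R$
when a reduction exists, and we derive $\equiv$, $<$ and the notion of
\emph{degree} from $\leq$ as usual. A reduction is \emph{onto} if its range
meets every $R$-class.

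\subsection{The structure of ceers}
The degrees of the computably enumerable equivalence relations, or
\emph{ceers}, form a poset $\Ceers$. Its study goes back to
Ershov~\cite{Ershov} and Gao and Gerdes~\cite{GG}; see also \cite{ALMNSS}. It
has a greatest element, whose members are called \emph{universal}. Andrews and
Sorbi~\cite{AS} analyzed its joins and meets using the following notions. A
ceer $E$ is \emph{finite} if it has finitely many classes, \emph{light} if the
equality relation $\Id$ reduces to it, and \emph{dark} if it is neither finite
nor light. It is \emph{self-full} if every reduction from $E$ to $E$ is onto.

Their central result on covers and meets is \cite[Theorem~4.10]{AS}. For every
non-universal ceer $A$ it provides infinitely many pairwise incomparable
self-full ceers $E_l$, with computably inseparable classes, such that
\[
X<E_l \;\Leftrightarrow\; (\exists n)[X\leq A\oplus\Id_n].
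\]
It follows that each non-universal degree either is self-full and has a least
degree strictly above it, or is not self-full and has infinitely many strong
minimal covers. So the meet-irreducible non-universal degrees are the self-full
ones. The proof in \cite{AS} is a finite injury argument with three families of
requirements and two kinds of restraint. Two further finite injury arguments
give minimal dark ceers \cite[Theorem~3.3]{AS} and the Exact Pair Theorem
\cite[Theorem~7.2]{AS}.

Later work has used and refined these theorems. Minimal dark ceers and strong
minimal covers serve to interpret arithmetic in \cite{ASS1}, the covers are
made hereditarily self-full in \cite{ASS2}, low minimal dark ceers are built
in \cite{ASM}, and initial segments are studied in \cite{AS2}. Covers among
arbitrary equivalence relations, where nothing has to be enumerated, are
treated in \cite{ABS}. We do not know of an earlier proof of the three theorems
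that avoids the priority method.

\subsection{Notations and some background material}
We use the standard listings $(\phi_e)$ and $(W_e)$ of the partial computable
functions and the c.e.\ sets \cite{Soare}. The Cantor pairing function
satisfies $a,b\leq\langle a,b\rangle$, and \emph{column $c$} is the set
$\{\langle c,u\rangle\mid u\in\omega\}$. From an index of a ceer $R$ we can
compute an increasing, uniformly decidable sequence $(R^s)_{s\in\omega}$ of
equivalence relations with union $R$.

The \emph{uniform join} $X_0\oplus\cdots\oplus X_n$ places a copy of $X_i$ on
the numbers congruent to $i$ modulo $n+1$, and $\bigoplus_c B_c$ places a copy
of $B_c$ on column $c$. In both cases different copies are unrelated. Up to
$\equiv$, the operation $\oplus$ is associative and commutative. Applying
$\bigoplus$ to an effective list of all ceers gives a universal ceer.
Congruence modulo $n$ is denoted by $\Id_n$, and $X\oplus\Id_0$ means $X$. A
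ceer with exactly $n$ classes is decidable, so it reduces to every ceer with at
least $n$ classes.

We apply order-theoretic terms to ceers when we mean their degrees. Thus $Y$ is
a \emph{strong minimal cover} of $X$ if $X<Y$ and $Z\leq X$ for all $Z<Y$, and
$X$ is \emph{meet-irreducible} if it is not the meet of two incomparable ceers.

\subsection{The main results of the paper}
We prove one statement, Theorem~\ref{thm:main}, which has the three theorems
above as special cases. It says that if $(A_n)$ is a uniformly c.e.\ sequence
of non-universal ceers, then there are infinitely many incomparable self-full
ceers $E$ such that $X<E$ holds exactly when $X$ reduces to some
$A_0\oplus\cdots\oplus A_n$. The proof occupies
Sections~\ref{sct:preliminary}--\ref{sct:main} and uses no result about ceers
from the literature.

The simplification comes from separating two tasks that are interleaved in
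\cite{AS}. We first construct, once and for all, a map $\pi$ that retracts
$\omega$ onto infinitely many of its columns. Whatever ceers are placed on the
columns, their pullback along $\pi$ is a ceer with the required minimality
property. We then diagonalize by choosing which ceers to place there. No
strategy has to respect another, and no action is undone. The only trace of
injury is that the $n$-th position of a list can be vacated up to $n$ times.
Inseparability, self-fullness, darkness and incomparability need no
requirements of their own.

Several ingredients are borrowed. Obtaining minimality by making large c.e.\
sets meet every class is the idea of \cite{AS}. Lemma~\ref{lem:finite} is a
free-standing form of their finitary diagonalization strategy, which is in the
style of Sacks coding \cite{Sacks}. The deduction of inseparability from
minimality appears, for minimal dark ceers, in \cite[Observation~3.4]{ASS1}.
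The construction of $\pi$ combines requirements that act once, as for Post's
simple set \cite{Post}, with the familiar device of dumping a final segment of
a list, as in Dekker's deficiency sets \cite{Dekker}. Generating a ceer from
the orbits of a partial computable function goes back to \cite{Ershov}.

Sections~\ref{sct:covers}--\ref{sct:definable} derive the consequences for
covers, meets, joins and definability. These deductions follow \cite{AS},
except that Lemma~\ref{lem:rigid} has a shorter proof and
Theorem~\ref{thm:smalljoin} replaces a fourth priority construction by an
example. We do not reprove the variant with finite classes
\cite[Theorem~4.11]{AS}, the other examples of joins, or the results on
automorphisms and index sets. Numbered references to \cite{AS} are to its arXiv
version.

\section{Preliminary observations}\label{sct:preliminary}

\begin{lemma}\label{lem:onto}
Let $f$ be a reduction from a ceer $X$ to a ceer $Y$. If $f$ is onto then
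$Y\leq X$, and otherwise $X\oplus\Id_1\leq Y$. Consequently $E$ is self-full if
and only if $E\oplus\Id_1\nleq E$, and no universal ceer is self-full.
\end{lemma}

\begin{proof}
If $f$ is onto, send $y$ to the first $x$ found with $f(x)\rel{Y}y$. If it is
not, extend $f$ by sending the new class to a point of a missed class. For the
last sentence, note also that a reduction from $E\oplus\Id_1$ to $E$ restricts
to a reduction from $E$ to $E$ that is not onto.
\end{proof}

Two classes are \emph{computably inseparable} if no computable set contains one
and is disjoint from the other.

\begin{obs}\label{obs:sum}
Suppose that $E\leq X_0\oplus\cdots\oplus X_n$, and that either $E=\Id$ or
distinct $E$-classes are computably inseparable. Then $E\leq X_i$ for some $i$.
\end{obs}

\begin{proof}
The preimages of the summands partition $\omega$ into finitely many computable
unions of $E$-classes. One of them is infinite, which suffices if $E=\Id$. In
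the other case only one of them is nonempty.
\end{proof}

\section{Pointers and finite diagonalization}\label{sct:lemmas}

\subsection{Pointers}
A \emph{pointer function} is a partial computable function $d$ such that
$d(c)$, when defined, is a number in a column smaller than $c$. Column $c$ is
\emph{discarded} if $d(c)$ is defined, and \emph{permanent} otherwise. The
\emph{path} of a number $x$ starts at $x$, and moves to $d(c)$ whenever it is
in a discarded column $c$. Since the columns decrease, the path ends at a
number $\pi(x)$ in a permanent column. Thus $\pi$ is the identity on permanent
columns, and has the constant value $\pi(d(c))$ on a discarded column $c$.

\begin{lemma}\label{lem:pointers}
There are a pointer function $d$ and a computable function $h$ such that:
\begin{enumerate}
\item there are infinitely many permanent columns $c_0<c_1<\cdots$, and
  $h(c_n)=n$ for all $n$;
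\item for every c.e.\ set $W$, either $\pi[W]$ is contained in finitely many
  columns or $\pi[W]=\pi[\omega]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(e_s,x_s)_{s\in\omega}$ be a computable enumeration of the set of pairs
$(\langle i,j\rangle,x)$ with $x\in W_i$, in which each pair occurs infinitely
often. We maintain a finite increasing list of columns, initially empty, whose
positions are numbered from $0$.

\medskip
\emph{The construction:} At stage $s$, let $e=e_s=\langle i,j\rangle$, and
follow the path of $x_s$ as far as the values of $d$ defined so far allow.
Suppose that this leads to a column on the list in a position greater than
$e$, and that $e$ has not yet acted. Then $e$ \emph{acts}: we remove from the
list every column $c$ in a position greater than $e$, and we set $d(c)=j$ for
each of them. Whether or not $e$ acts, we then append column $s$ to the list
and let $h(s)$ be its position.

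\medskip
\emph{Verification:} If $e=\langle i,j\rangle$ removes column $c$ then
$c>e\geq j$, because the list is increasing. Hence $j$ lies in a column smaller
than $c$, and $d$ is a pointer function.

A column keeps its position for as long as it is on the list. Positions
$0,\ldots,n$ can be vacated only when some $e<n$ acts, and each $e$ acts at
most once. As a column is appended at every stage, position $n$ is eventually
occupied forever by some column $c_n$. The $c_n$ are exactly the columns that
are never removed, which proves (1).

For (2), suppose that $\pi[W_i]$ meets infinitely many columns. Given $j$, let
$e=\langle i,j\rangle$, and choose $x\in W_i$ with $\pi(x)$ in a column $c_n$
with $n>e$. At all large stages the whole path of $x$ is defined and $c_n$ is
on the list. The pair $(e,x)$ is considered at such a stage, so $e$ acts then
if it has not acted before. If $s$ is the stage at which $e$ acts, then
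$x_s\in W_i$ and the path of $x_s$ passes through $j$. Thus
$\pi(j)=\pi(x_s)\in\pi[W_i]$.
\end{proof}

\subsection{Finite diagonalization}
Every finite ceer reduces to every infinite one. The next lemma shows that, for
a non-universal target, any proposed reduction can nevertheless be defeated
effectively by a finite ceer.

\begin{lemma}\label{lem:finite}
From indices of a partial computable function $\phi$ and a non-universal ceer
$R$ we can compute an index of a finite ceer $F$ such that $\phi$ is not a
reduction from $F$ to $R$.
\end{lemma}

\begin{proof}
Fix a universal ceer $U$. Let $t_0=0$. Given $t_0,\ldots,t_k$, let $t_{k+1}$ be
the least $t>t_k$, if there is one, such that $\phi(t_0),\ldots,\phi(t_k)$
converge within $t$ steps and
\[
a\rel{U^k}b \;\Leftrightarrow\; \phi(t_a)\rel{R^t}\phi(t_b)
\qquad\text{for all } a,b\leq k.
\]
The set of terms of this sequence is decidable, so
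$\ell(x)=\max\{a\mid t_a\leq x\}$ is computable. Define a ceer $F$ by letting
$x\rel{F}y$ if $\ell(x)\rel{U^k}\ell(y)$ for some $k$ such that $t_k$ exists.

If every $t_k$ existed, then letting $k\to\infty$ would show that
$a\mapsto\phi(t_a)$ reduces $U$ to $R$. So there is a last term $t_k$. Then
$\ell$ is bounded by $k$, so $F$ is finite, and
$t_a\rel{F}t_b\Leftrightarrow a\rel{U^k}b$ for $a,b\leq k$. If $\phi$ reduced
$F$ to $R$, every large $t$ would satisfy the condition defining $t_{k+1}$, a
contradiction.
\end{proof}

\section{Ceers with a prescribed lower cone}\label{sct:main}

\begin{thm}\label{thm:main}
Let $(A_n)_{n\in\omega}$ be a uniformly c.e.\ sequence of non-universal ceers,
let $S_n=A_0\oplus\cdots\oplus A_n$, and let $R$ be a non-universal ceer. There
are pairwise incomparable ceers $(E_l)_{l\in\omega}$, none reducible to $R$,
such that each $E=E_l$ has the following properties:
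\begin{enumerate}
\item for every ceer $X$, we have $X<E$ if and only if $X\leq S_n$ for
  some~$n$;
\item $E$ is self-full, and distinct $E$-classes are computably inseparable;
\item if no $A_n$ is light, then $E$ is dark.
\end{enumerate}
\end{thm}

\begin{proof}
Given a finite list of non-universal ceers, we first build one ceer $E$ that
satisfies (1)--(3) and reduces to no member of the list. Let
$(Q_k)_{k\in\omega}$ consist of that list followed by $A_0,A_1,\ldots$, and
take $d,h,\pi,c_n$ from Lemma~\ref{lem:pointers}.

\medskip
\emph{The construction:} If $h(c)=2n$, let $B_c=A_n$. If
$h(c)=2\langle e,k\rangle+1$, let $B_c$ be the finite ceer that
Lemma~\ref{lem:finite} gives for $u\mapsto\phi_e(\langle c,u\rangle)$ and
$Q_k$. The sequence $(B_c)$ is uniformly c.e., so $B=\bigoplus_c B_c$ is a
ceer. Define
\[
x\rel{E}y \;\Leftrightarrow\; \pi(x)\rel{B}\pi(y).
\]

\emph{Verification:} The relation $E$ is generated by $B$ together with the
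pairs $(x,d(c))$ for $x$ in a discarded column $c$. Indeed, all these pairs are
in $E$, since $\pi$ fixes permanent columns and equals $\pi(d(c))$ on a
discarded column $c$. Conversely, the pairs $(x,d(c))$ link every number to its
image under $\pi$. Hence $E$ is a ceer.

Let $T_n=B_{c_0}\oplus B_{c_1}\oplus\cdots\oplus B_{c_{2n}}$. As $E$ agrees
with $B$ on the permanent columns, $T_n\leq E$. As $h(c_m)=m$, the summands of
$T_n$ are $A_0,\ldots,A_n$ and $n$ finite ceers. If the latter have $p$ classes
in all, we can send one class into each of $A_{n+1},\ldots,A_{n+p}$. Thus
\[
S_n\leq T_n\leq E \qquad\text{and}\qquad T_n\leq S_{n+p}.
\]
We make three claims.

\medskip
(a) \emph{If a reduction $f$ from $X$ to $E$ is not onto, then $X$ reduces to
some $S_m$.} The range $W$ of $f$ is c.e.\ and misses an $E$-class, so
$\pi[W]\neq\pi[\omega]$. By Lemma~\ref{lem:pointers}, $\pi[W]$ lies in columns
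$c_0,\ldots,c_{2n}$ for some $n$. Then $\pi\circ f$ is computable: follow the
path of $f(x)$ until it reaches one of these finitely many columns. This gives
$X\leq T_n$, and $T_n$ reduces to some $S_m$.

\medskip
(b) \emph{Distinct $E$-classes are computably inseparable.} If $C$ is
computable, then the image under $\pi$ of either $C$ or its complement meets
infinitely many columns. By Lemma~\ref{lem:pointers} that image is
$\pi[\omega]$, so $C$ or its complement meets every $E$-class.

\medskip
(c) \emph{$E$ reduces to no $Q_k$ and to no $S_n$.} Suppose that $\phi_e$
reduces $E$ to $Q_k$, and let $c=c_{2\langle e,k\rangle+1}$. This column is
permanent, so $u\mapsto\phi_e(\langle c,u\rangle)$ reduces $B_c$ to $Q_k$,
contrary to the choice of $B_c$. In particular $E$ reduces to no $A_i$. By (b)
and Observation~\ref{obs:sum}, it reduces to no $S_n$.

\medskip
By (c), $S_n<E$ for all $n$. Conversely, if $X<E$ then no reduction from $X$ to
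$E$ is onto, by Lemma~\ref{lem:onto}, so (a) applies. This proves (1). By (a)
and (c), every reduction from $E$ to $E$ is onto, which with (b) proves (2).
For (3), $E$ is infinite because $S_n$ has more than $n$ classes. If $g$
reduced $\Id$ to $E$, then $u\mapsto g(u+1)$ would be a reduction that is not
onto. Then (a) and Observation~\ref{obs:sum} would make some $A_i$ light.

Finally, let $E_l$ be the ceer obtained in this way from the list
$R,E_0,\ldots,E_{l-1}$. The earlier $E_k$ are self-full, hence non-universal,
so this is legitimate. For $k<l$ we have $E_l\nleq E_k$. If $E_k\leq E_l$, then
$E_k<E_l$, and two applications of (1) give $E_k\leq S_n<E_k$ for some $n$,
which is absurd.
\end{proof}

The three theorems of Andrews and Sorbi are now immediate.

\begin{cory}[{\cite[Theorem~4.10]{AS}}]\label{cor:covers}
For every non-universal ceer $A$ there are pairwise incomparable self-full
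ceers $(E_l)_{l\in\omega}$, each with pairwise computably inseparable classes,
such that for all $l$ and all ceers $X$,
\[
X<E_l \;\Leftrightarrow\; (\exists n)[X\leq A\oplus\Id_n].
\]
If $A$ is dark, the $E_l$ can be taken to be dark.
\end{cory}

\begin{proof}
Apply Theorem~\ref{thm:main} to $A,\Id_1,\Id_1,\ldots$, with $R=A$.
\end{proof}

\begin{cory}[{\cite[Theorem~3.3]{AS}}]\label{cor:minimal}
For every non-universal ceer $R$ there are infinitely many pairwise
incomparable dark ceers $E\nleq R$ such that every $X<E$ is finite.
\end{cory}

\begin{proof}
Apply Theorem~\ref{thm:main} with $A_n=\Id_1$ for all $n$.
\end{proof}

\begin{cory}[{Exact Pair Theorem \cite[Theorem~7.2]{AS}}]\label{cor:exact}
For every uniformly c.e.\ sequence $(A_n)_{n\in\omega}$ of ceers there are
ceers $X,Y$ such that, for all ceers $Z$,
\[
Z\leq X \;\&\; Z\leq Y \;\Leftrightarrow\;
(\exists n)[Z\leq A_0\oplus\cdots\oplus A_n].
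\]
If every $A_n$ is dark or finite, then $X$ and $Y$ can be taken to be dark.
\end{cory}

\begin{proof}
If some $A_n$ is universal, and so light, take $X=Y=A_n$. Otherwise take $E_0$
and $E_1$ from Theorem~\ref{thm:main}, with $R=A_0$. They are incomparable, so
any common lower bound is strictly below both.
\end{proof}

\section{Strong minimal covers and meet-irreducibility}\label{sct:covers}
The universal degree must be left out of the next theorem, since it is not
self-full and has nothing above it.

\begin{thm}[{\cite[Lemma~4.5, Theorem~7.8, Corollary~7.11]{AS}}]
\label{thm:dichotomy}
Let $A$ be a non-universal ceer.
\begin{enumerate}
\item If $A$ is self-full, then $A\oplus\Id_1$ is the least degree strictly
  above $A$, and is the only strong minimal cover of $A$.
\item If $A$ is not self-full, then it has infinitely many pairwise
  incomparable self-full strong minimal covers, and is the meet of any two of
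  them.
\end{enumerate}
Hence $A$ is self-full if and only if it is meet-irreducible, if and only if
there is a least degree strictly above it.
\end{thm}

\begin{proof}
(1) By Lemma~\ref{lem:onto}, $A<A\oplus\Id_1$, and $A\oplus\Id_1\leq X$
whenever $A<X$. If $X<A\oplus\Id_1$, a reduction witnessing this misses some
class. If the missed class is in the $A$-part, we may redirect all values in
the $\Id_1$-part to it. In either case $X\leq A$.

(2) By Lemma~\ref{lem:onto} and induction, $A\oplus\Id_n\equiv A$ for all $n$.
So the ceers of Corollary~\ref{cor:covers} satisfy
$X<E_l\Leftrightarrow X\leq A$.

The last sentence follows, since a meet of two incomparable degrees cannot have
a least degree strictly above it.
\end{proof}

Write $X\leq_\I Y$ if $X\leq Y\oplus\Id_n$ for some $n$. The degrees of this
pre-order form the quotient $\Ceers_\I$ of $\Ceers$ by the finite ceers.

\begin{thm}[{\cite[Theorem~7.9]{AS}}]\label{thm:quotient}
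In $\Ceers_\I$, every non-universal ceer $A$ has infinitely many pairwise
incomparable self-full strong minimal covers, which can be taken to be dark if
$A$ is. In particular $A$ is meet-reducible in $\Ceers_\I$.
\end{thm}

\begin{proof}
Take the $E_l$ of Corollary~\ref{cor:covers}. They are infinite, so by
Observation~\ref{obs:sum}, $E_l\leq_\I Y$ implies $E_l\leq Y$. Hence they are
pairwise $\leq_\I$-incomparable and $A<_\I E_l$.

Suppose that $f$ reduces $X$ to $E_l\oplus\Id_n$. If $X$ is finite then
$X\leq_\I A$. Otherwise let $g$ be a computable enumeration of the numbers that
$f$ sends to the $E_l$-part, and let
$u\rel{X_0}v\Leftrightarrow g(u)\rel{X}g(v)$. Then $X_0\leq E_l$ and
$X_0\leq X\leq X_0\oplus\Id_n$. If $X_0\equiv E_l$ then $E_l\leq X$, and if
$X_0<E_l$ then $X\leq_\I X_0\leq_\I A$.
\end{proof}

\section{Joins and meets of dark ceers}\label{sct:dark}
By Observation~\ref{obs:sum}, the uniform join of two dark ceers is dark. We
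write $f^{(k)}$ for the $k$-th iterate of $f$.

\begin{lemma}[{\cite[Lemmas~4.6 and~4.7]{AS}}]\label{lem:rigid}
Let $E\subseteq R$ be ceers, with $E$ not light, and let $f$ reduce $E$ to $R$.
Then $f$ is onto and $R=E$. In particular $E$ is self-full.
\end{lemma}

\begin{proof}
Since $E\subseteq R$, if $f(x)\rel{E}f(y)$ then $x\rel{E}y$. Fix $a$. As $E$ is
not light, two of the numbers $f^{(m)}(a)$ are $E$-equivalent. Cancelling $f$
repeatedly gives $a\rel{E}f^{(k)}(a)$ for some $k\geq1$. So $f$ is onto.

We may therefore define a map $g$ on the $E$-classes by $g([a])=[x]$, where
$f(x)\rel{R}a$. This value depends only on the $R$-class of $a$. Since
$g([f(x)])=[x]$, for $a$ and $k$ as above we get
$g^{(k)}([a])=g^{(k)}([f^{(k)}(a)])=[a]$. A map for which every point is
periodic is injective, so $a\rel{R}b$ implies $a\rel{E}b$.
\end{proof}

\begin{thm}[{\cite[Theorems~5.8 and~7.18]{AS}}]\label{thm:dark}
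Let $X,Y$ be incomparable ceers, with $X$ dark. Then they have no meet. If $Y$
is also dark, they have no join.
\end{thm}

\begin{proof}
A common lower bound $Z$ is not light, so it is self-full. It is strictly below
both $X$ and $Y$, so by Lemma~\ref{lem:onto}, $Z\oplus\Id_1$ is a strictly
greater lower bound.

Now suppose that $Y$ is dark and $J$ is a join, with reductions $f$ from $X$
and $g$ from $Y$. Then $J\leq X\oplus Y$, so $J$ is not light. Some class met
by $f$ is missed by $g$, since otherwise searching for matching values would
give $X\leq Y$. Likewise some class met by $g$ is missed by $f$. Merge these
two classes to obtain a ceer $R\supsetneq J$. Both $f$ and $g$ are still
reductions to $R$, so $J\leq R$, contradicting Lemma~\ref{lem:rigid}.
\end{proof}

\begin{obs}[{\cite[Observation~5.1]{AS}}]\label{obs:joinId}
If $X$ is dark, then $X\oplus\Id$ is the join of $X$ and $\Id$.
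\end{obs}

\begin{proof}
Let $f$ reduce $X$ to $Z$, and let $g$ reduce $\Id$ to $Z$. The c.e.\ set
$\{n\mid(\exists x)[f(x)\rel{Z}g(n)]\}$ is finite, since otherwise searching
for the witnesses $x$ would give $\Id\leq X$. If $N$ exceeds its members, then
$f$ and $n\mapsto g(n+N)$ together reduce $X\oplus\Id$ to $Z$.
\end{proof}

\begin{thm}[{\cite[Theorem~6.17]{AS}}]\label{thm:smalljoin}
There are incomparable ceers $X,Y$, with $X$ dark and $Y$ light, whose join
exists and is strictly below $X\oplus Y$.
\end{thm}

\begin{proof}
We first note that $G\oplus D\nleq G\oplus\Id$ for any dark $G$ and $D$.
Indeed, as $G\oplus D$ is dark, a reduction could take only finitely many
values in the $\Id$-part, giving $G\oplus D\leq G\oplus\Id_n$ for some $n$. But
$G\oplus\Id_n$ has a reduction to $G\oplus D$ that is not onto, and $G\oplus D$
is self-full.

Take any dark $D$, and let $X=D\oplus D$ and $Y=D\oplus\Id$. The case $G=D$
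gives $X\nleq Y$, and $Y\nleq X$ because $X$ is dark. Since
$\Id\leq Y\leq X\oplus\Id$, Observation~\ref{obs:joinId} shows that
$X\oplus\Id$ is the join of $X$ and $Y$. The case $G=X$ gives
$X\oplus Y\nleq X\oplus\Id$.
\end{proof}

\section{Definable classes of degrees}\label{sct:definable}

\begin{cory}[{\cite[Corollary~8.1]{AS}}]
The degree of $\Id$ and the classes of finite, light and dark degrees are first
order definable in $(\Ceers,\leq)$.
\end{cory}

\begin{proof}
A finite ceer is comparable with every ceer. An infinite non-universal ceer $R$
is incomparable with the ceers given by Corollary~\ref{cor:minimal}. So the
finite degrees are the non-greatest degrees that are comparable with all
others.

The degree of $\Id$ is minimal among the infinite degrees, because a reduction
from an infinite ceer $X$ to $\Id$ has infinite range and so yields
$\Id\leq X$. All other minimal infinite degrees are dark, and there are
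infinitely many of them by Corollary~\ref{cor:minimal}. By
Theorem~\ref{thm:dark} and Observation~\ref{obs:joinId}, $\Id$ is the only
minimal infinite degree that has a join with each of the others. The light
degrees are those above it, and the dark degrees are the remaining infinite
ones.
\end{proof}

\end{document}
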